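\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\CID}{C_{\mathtt{ID}}}
\newcommand{\CIDs}{\overline C_{\mathtt{ID}}}
\newcommand{\hb}{h_{\mathtt b}}

\begin{document}

\title{A Conditioning Converse for Identification via Noisy Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A converse bound for identification via memoryless quantum channels is derived, with no restriction on the input states or the tests. It shows that the identification capacity equals the Holevo information $\chi$, with the strong converse, for every proper mixture of a constant channel and a channel that is noisier than some measurement. Such channels can transmit distillable entanglement: they include the $d$-dimensional depolarizing channel with parameter up to order $1/\sqrt d$. Furthermore, when the output of an arbitrary channel is delivered with probability $\alpha$ and erased otherwise, the identification capacity is shown to be $\alpha\chi+o(\alpha)$. For the erasure channel, it is shown to be strictly smaller than the entanglement-assisted capacity for every $0<\alpha<1/2$.
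\end{abstract}

\section{Introduction}

In identification, the receiver only tests whether the transmitted message equals one message of his choice. Ahlswede and Dueck \cite{AD} discovered that the number of messages can then grow doubly exponentially in the block length. Han and Verd\'u \cite{HV92,HV93} proved the strong converse by approximating every channel output with the output of a short list of input words. Watanabe \cite{Wat} extended this approach to show that the identification and transmission capacities agree for every sequence of channels on finite alphabets. These converses end by counting the lists, which works because there are only exponentially many input words.

For quantum channels, first considered by L\"ober \cite{Lob}, this count fails, since there are doubly exponentially many nearly orthogonal input states. The failure is real: a noiseless qubit has identification capacity two bits \cite{Win04}. To our knowledge, matching bounds are available in two situations. For channels with classical input, the capacity is the Holevo information \cite{AW}. For channels of sufficiently low noise, Hayden and Winter \cite{HW} achieved the entanglement-assisted capacity $C_{\mathtt E}$, and Singh \cite{Sin2} recently proved that $C_{\mathtt E}$ is an upper bound for all channels.

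Noisy channels with quantum input have remained open; see \cite{Win13,Sin2}. The upper bounds in \cite{APW,YBD,Sin1,Sin2} do not meet the known lower bound, which is the transmission capacity. For the qubit depolarizing channel, the capacity was found in \cite{YBD} only for receivers restricted to product measurements. For the erasure channel with erasure probability above $1/2$, $C_{\mathtt E}$ is twice the transmission capacity. Singh \cite{Sin2} showed by a transpose-depolarizing channel that $C_{\mathtt E}$ is not always attained.

In this paper, we derive a converse bound for noisy channels (Theorem \ref{thm:main}), which has three consequences.
\begin{enumerate}
\item If a channel is a proper mixture of a constant channel and a channel that is noisier than some measurement, its identification capacity equals its Holevo information, and the strong converse holds (Theorem \ref{thm:dominated}). This settles the depolarizing channel up to a parameter of order $1/\sqrt d$, whereas it breaks entanglement only up to $1/(d+1)$.
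\item If the output of any channel is delivered only with probability $\alpha$, the ratio of the identification capacity to $\alpha$ tends to the Holevo information of that channel as $\alpha\to0$ (Theorem \ref{thm:dilute}).
\item The erasure channel does not attain $C_{\mathtt E}$ at any erasure probability in $(1/2,1)$ (Theorem \ref{thm:erasure}). It does attain it below $1/2$ \cite{HW,Sin2}.
\end{enumerate}

The proof counts descriptions of output states instead of inputs. Suppose that a family of outputs has no short description. We remove a small block of channel inputs, measure it, and condition on the outcome; by soft covering, the conditional outputs again have no short description. Repeating this until little is left gives a contradiction. The difficulty is to show that the removed block is not needed. We prove a compression lemma which shows this whenever the output entropy is nearly linear in the delivery probability. Where it is not, we raise the delivery probability slightly. A monotonicity argument shows that the total increase is negligible.

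Several ingredients have precedents. Conditioning on measured subsystems is used in de Finetti theorems \cite{BH}. Austin \cite{Aus} decomposed classical measures at a cost given by their dual total correlation, and the quantum analogue of that quantity is the cost in our compression lemma. Our proof of that lemma uses the interpolation method of \cite{JRSWW}. We also use polynomial approximation of the Stinespring projector, as in \cite{BT} (see also \cite{EH}), and Singh's Gaussian width argument \cite{Sin1}.

\paragraph*{Notation}
All systems are finite dimensional, and logarithms are natural. Entropies are von Neumann entropies, mutual information is written $I(\cdot\wedge\cdot)$, and $\hb$ is the binary entropy. The Holevo information of a channel is $\chi(\cN)$, and its extreme output entropies are $H_{\min}(\cN)$ and $H_{\max}(\cN)$. The fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ of positive operators is monotone and jointly concave, and $|F(\rho,\sigma)-F(\rho',\sigma)|\le\|\rho-\rho'\|_1^{1/2}$ if $\tr\sigma\le1$. If two states on $BQ$ have trace distance at most $x\le 1$, then \cite{Win16}
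\begin{align}\label{eq:afw}
|H(B|Q)_\rho-H(B|Q)_{\rho'}|\le 2x\log|B|+3\sqrt x .
\end{align}

\section{Problem Formulation of Identification via Quantum Channels}

Let $\cN$ be a non-constant channel from $A$ to $B$. An $(N,\ep_1,\ep_2)$-ID code consists of states $\rho_i$ and tests $0\le D_i\le\one$, $1\le i\le N$, such that
\begin{align*}
\tr\cN(\rho_i)D_i\ge1-\ep_1,\qquad \tr\cN(\rho_i)D_j\le\ep_2\quad(i\ne j).
\end{align*}
We always assume $\ep_1,\ep_2>0$ and $\ep_1+\ep_2<1$. For $i\neq j$, the outputs then satisfy
\begin{align}\label{eq:sep}
\|\cN(\rho_i)-\cN(\rho_j)\|_1\ge2(1-\ep_1-\ep_2).
\end{align}
Let $N^\star(\ep_1,\ep_2|\cN)$ be the largest possible $N$. The identification capacity and its strong converse version are
\begin{align*}
\CID(\cN)&:=\inf_{\ep_1,\ep_2}\liminf_{n\to\infty}\frac1n\log\log N^\star(\ep_1,\ep_2|\cN^{\otimes n}),\\
\CIDs(\cN)&:=\sup_{\ep_1,\ep_2}\limsup_{n\to\infty}\frac1n\log\log N^\star(\ep_1,\ep_2|\cN^{\otimes n}).
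\end{align*}
With $C$ denoting the transmission capacity, it is known \cite{Lob,Sin2} that
\begin{align}\label{eq:chain}
\chi(\cN)\le C(\cN)\le\CID(\cN)\le\CIDs(\cN)\le C_{\mathtt E}(\cN).
\end{align}
Post-processing the output cannot increase $\CIDs$.

For $0\le\theta\le1$, let $\cN_\theta$ be the channel that outputs $\cN(\rho)$ with probability $\theta$ and an orthogonal erasure flag otherwise. We call $\theta$ the \emph{level}, and we call each channel use a \emph{site}. Note that $\chi(\cN_\theta)=\theta\chi(\cN)$.

\section{Channels Dominated by Measurements}

In this section, we collect the facts on comparison of channels that are used later. The following is an instance of the fully quantum less noisy order; see \cite{HRS}.

\begin{definition}
A channel $\cN$ is \emph{dominated} if there is a measurement $\cM$ on $A$, with outcome $X$, such that
\begin{align*}
H(U|XQ)\le H(U|BQ)
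\end{align*}
for all systems $U,Q$ and all states on $AUQ$.
\end{definition}

Entanglement-breaking channels are dominated. The class is closed under pre-processing, post-processing and flagged mixtures.

\begin{lemma}\label{lem:dom}
Let $\cN$ be dominated, with environment $E$. Then $H(U|E^t)\le H(U|B^t)$ for every state on $UA^t$, and $H(B_0|B_1\cdots B_t)\ge H_{\min}(\cN)$ for every state on $A^{t+1}$.
\end{lemma}
\begin{proof}
Purify a state on $AUQ$ by $Q'$, and apply the definition with $Q'$. By duality of conditional entropy, $H(U|EQ)\le H(U|X^cQ)$, where $X^c$ is the environment of $\cM$. Since $X^c$ contains a copy of $X$, we get $H(U|EQ)\le H(U|XQ)\le H(U|BQ)$. Replacing one site at a time gives the first claim. In the same way, $H(B_0|B_1\cdots B_t)\ge H(B_0|X_1\cdots X_t)\ge H_{\min}(\cN)$.
\end{proof}

Let $\cD^\lambda(\rho)=\lambda\rho+(1-\lambda)\one/d$, $0\le\lambda\le1$, be the depolarizing channel in dimension $d$. To show that it is dominated, we lift output observables to estimators with smaller second moment. This method is due to Zhu and Wang \cite{ZW}.

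\begin{lemma}\label{lem:dep}
If $2\theta\lambda^2d(d+1)\le(d+2)(1-\lambda)$, then $(\cD^\lambda)_\theta$ is dominated.
\end{lemma}
\begin{proof}
Write $\cN=(\cD^\lambda)_\theta$. Let $\cM$ be a finite measurement with elements proportional to rank-one projectors $\psi$ forming a weighted $3$-design. Let $O$ be a block diagonal operator on the output and an auxiliary system. Write its erased block as $O_{\mathtt e}$, and its other block as $O'=\one\otimes O_0+O_1$, where the partial trace of $O_1$ over the output vanishes. Put
\begin{align*}
\tilde O(\psi)=\theta O_0+(1-\theta)O_{\mathtt e}+\theta\lambda(d+1)\langle\psi|O_1|\psi\rangle .
\end{align*}
Let $K=\cN^\dagger(O)=\theta\lambda O'+\theta(1-\lambda)O_0+(1-\theta)O_{\mathtt e}$, and let $T$ be the partial trace of $O_1^\dagger O_1$ over the output. The second and third Haar moments give $\cM^\dagger(\tilde O)=K$ and
\begin{align*}
\cM^\dagger(\tilde O^\dagger\tilde O)\le K^\dagger K+\theta^2\lambda^2\frac{d+1}{d+2}\Big[T+\big((O_1^\Gamma)^\dagger O_1^\Gamma\big)^\Gamma\Big]
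\le K^\dagger K+2\theta^2\lambda^2\frac{d+1}{d+2}T .
\end{align*}
Here $\Gamma$ transposes the output, and we used that $Y\mapsto(\tr Y)\one-Y^{\mathsf T}$ is completely positive. On the other hand, operator convexity of $Y\mapsto Y^\dagger Y$ gives $\cN^\dagger(O^\dagger O)\ge K^\dagger K+\theta(1-\lambda)T/d$. Hence $\cM^\dagger(\tilde O^\dagger\tilde O)\le\cN^\dagger(O^\dagger O)$, and the same holds for $O^\dagger$.

For full-rank states, the integral formula of \cite{LR} reads
\begin{align*}
D(\rho\|\sigma)=\int_0^\infty\sup_O\big[2\operatorname{Re}\tr O^\dagger(\rho-\sigma)-\tr\sigma OO^\dagger-s\tr\rho O^\dagger O\big]\frac{ds}{(1+s)^2}.
\end{align*}
Substituting $\tilde O$ for $O$ shows that the relative entropy after $\cM\otimes\mathrm{id}$ is at least that after $\cN\otimes\mathrm{id}$. Apply this to $\rho_{UAQ}$ and $\rho_U\otimes\rho_{AQ}$. States without full rank follow by continuity.
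\end{proof}

\begin{corollary}\label{cor:approx}
For every channel $\cN$ and every small $c>0$, there is a measurement such that
\begin{align}\label{eq:A1}
H(U|XQ)\le cH(U|BQ)+(1-c)H(U|Q)+\eta
\end{align}
for all states on $AUQ$, where $\eta=O(c^{3/2})$ with a constant depending only on $|B|$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:dep} to the output $B$, with $\theta=c$ and $1-\lambda=2|B|c$. By \eqref{eq:afw}, the depolarization changes $H(U|BQ)=H(U|Q)+H(B|UQ)-H(B|Q)$ by $O(\sqrt c)$.
\end{proof}

\section{Main Result: Conditioning Converse for Identification}

Throughout this section, we fix $\cN$ and $0<c\le\kappa\le1$, and assume the following.
\begin{itemize}
\item[(A1)] Some measurement $\cM$ satisfies \eqref{eq:A1} for all states, with a given $\eta\ge0$.
\item[(A2)] There are constants $-\log|B|\le H_-\le H_+\le\log|B|$ such that $H_-\le H(B|Q)\le H_+$ whenever $B$ is the output of $\cN$ on one site and $Q$ is the output of $\cN_\kappa$ on any number of other sites, possibly none.
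\item[(A3)] For every $t$ and every ensemble of inputs, the environment of $\cN_\kappa^{\otimes t}$ has at least as much Holevo information as its receiver.
\end{itemize}
We put
\begin{align*}
\Delta:=H_+-H_-,\qquad f(x):=x\log(e/\kappa)+(5+2\log|B|)x^{1/4}.
\end{align*}

\subsection{Ensembles}

All objects below are sequences in $n\to\infty$, and we pass to subsequences whenever convenient. A small constant $\delta>0$ is chosen last. The constant in $O(\delta)$ depends only on $|B|$, and $O(\delta)n$ absorbs terms $o(n)$.

An \emph{ensemble} is a random state $\rho_I$ on $t\le n$ sites, indexed by a finite random variable $I$. For a set $S$ of sites, $\omega_{i,S}$ is the output of $\cN^{\otimes S}$ on the marginal of $\rho_i$, and $B_S$ is the system that carries it. At level $\theta\le\kappa$, the set $S$ contains each site independently with probability $\theta$, independently of $I$. Its law is $P_\theta$, and the output of $\cN_\theta^{\otimes t}$ is $\omega_i^\theta=\bigoplus_SP_\theta(S)\omega_{i,S}$. Entropies involving $B_S$ are always conditioned on $S$. In the definitions below and in Lemmas \ref{lem:split} and \ref{lem:dich}, the level may depend on the site. By the chain rule,
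\begin{align}\label{eq:deriv}
\frac{d}{d\theta}H(B_S|I)=\sum_uH(B_u|B_{S\setminus u},I).
\end{align}
This derivative is non-increasing in $\theta$ by strong subadditivity, and lies in $[tH_-,tH_+]$ by (A2). The same holds with any function of $I$ in place of $I$.

\begin{definition}
An ensemble $\rho'$ is a \emph{sub-ensemble of weight} $w>0$ of $\rho$ if there are $p_i\in[0,1]$ such that $\EE p_I\to w$, the index of $\rho'$ has law proportional to $P_I(i)p_i$, and $p_i\omega_i^{\prime\kappa}\le\omega_i^\kappa$ up to an error of trace norm $o(1)$, uniformly in $i$.
\end{definition}

\begin{definition}
An ensemble is \emph{flat} at level $\theta$, with value $h$, if
\begin{itemize}
\item[(F1)] some projectors $G_{I,S}$ of rank at most $e^{h+\delta n}$ satisfy $\EE\tr\omega_{I,S}G_{I,S}\to1$;
\item[(F2)] all projectors $\Pi_{I,S}$ of rank at most $e^{h-\delta n}$ satisfy $\EE\tr\omega_{I,S}\Pi_{I,S}\to0$.
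\end{itemize}
\end{definition}

Flatness implies $|H(B_S|I)-h|\le\delta n+o(n)$. It passes to sub-ensembles, with the same value.

\begin{definition}
A \emph{codebook} $\cC$ is a finite set of families $\sigma=(\sigma_S)_S$ of states. An ensemble is \emph{$(R,\nu)$-hard} at level $\theta$ if all codebooks with $\log|\cC|\le e^{nR}$ satisfy
\begin{align*}
\limsup_{n\to\infty}\EE_I\max_{\sigma\in\cC}\EE_SF(\omega_{I,S},\sigma_S)\le\nu .
\end{align*}
\end{definition}

By monotonicity of the fidelity, hardness persists at higher levels. A sub-ensemble of weight $w$ of an $(R,\nu)$-hard ensemble is $(R,\nu/w)$-hard.

\subsection{Splitting an ensemble}

For a subspace $\cG$ of the output space, let $\cG^{+k}$ be the span of the images of $\cG$ under operators acting on at most $k$ sites. Suppose that $\cG=\bigoplus_S\cG_S$ and $k\le n^{4/5}$. Expanding in matrix units shows that $\cG^{+k}$ has the same form, and that the largest block dimension grows by a factor $e^{o(n)}$.

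\begin{lemma}\label{lem:split}
Given an input $\rho$ and a subspace $\cG$ of the output space at level $\theta$, there are $k\le n^{4/5}$ and subnormalized inputs $\rho_1,\rho_2$ such that
\begin{align*}
\|\cN_\kappa^{\otimes t}(\rho-\rho_1-\rho_2)\|_1=o(1).
\end{align*}
At level $\theta$, the output of $\rho_1$ has weight $o(1)$ outside $\cG^{+k}$, and that of $\rho_2$ has weight $o(1)$ inside it. The errors are uniform in $\rho$ and $\cG$.
\end{lemma}
\begin{proof}
Let $V=\bigotimes_uV_u$ be the Stinespring isometry at level $\theta$, let $\psi$ purify $\rho$, and let $\Psi=V\psi$. The projector $VV^\dagger$ is the projector onto the kernel of $L=\sum_u(\one-V_uV_u^\dagger)$. A rescaled Chebyshev polynomial $p$ of degree $q=\lceil\sqrt n\log n\rceil$ satisfies $\|p(L)-VV^\dagger\|=O(n^{-2})$.

Let $\Pi_k$ project onto $\cG^{+k}$. Each term of $p(L)$ acts on at most $q$ sites, so
\begin{align*}
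[p(L),\Pi_k]=[p(L),\Pi_k](\Pi_{k+q}-\Pi_{k-q}).
\end{align*}
The projectors $\Pi_{k+q}-\Pi_{k-q}$ for $k=q,3q,5q,\dots$ are orthogonal. One of the first $\lceil n^{1/4}\rceil$ of them has weight at most $n^{-1/4}$ in $\Psi$. For this $k$, we have $\|(\one-VV^\dagger)\Pi_k\Psi\|=O(n^{-1/8})$.

Put $\psi_1=V^\dagger\Pi_k\Psi$ and $\psi_2=\psi-\psi_1$, and let $\rho_1,\rho_2$ be their input marginals. Then $V\psi_1$ and $V\psi_2$ are within $O(n^{-1/8})$ of $\Pi_k\Psi$ and $(\one-\Pi_k)\Psi$, respectively.

It remains to bound the cross term of $\psi_1$ and $\psi_2$ in the output at level $\kappa$. It is $o(1)$ if either vector has norm below $n^{-1/16}$. Otherwise, the receiver distinguishes the two normalized inputs with error $o(1)$. By (A3), their environment states, taken with equal priors, have Holevo information $\log2-o(1)$. This information is at most $\hb((1-F)/2)$, where $F$ is their fidelity, so $F=o(1)$. By Uhlmann's theorem, the trace norm of the cross term is at most $F$.
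\end{proof}

\begin{lemma}\label{lem:flat}
Given finitely many levels, every ensemble can be written as $\omega_i^\kappa=\sum_{j=1}^Kp_{ij}\omega_{ij}^\kappa+o(1)$, uniformly in $i$, so that each part of positive limiting weight is a sub-ensemble that is flat at all these levels. The number $K$ depends only on $\delta$, $|B|$ and the number of levels.
\end{lemma}
\begin{proof}
Since flatness passes to sub-ensembles, it suffices to treat one level. Let $\cG_j$ be the direct sum over $S$ of the spans of the top $\lfloor e^{j\delta n/3}\rfloor$ eigenvectors of $\omega_{i,S}$. Apply Lemma \ref{lem:split} with $\cG_0,\cG_1,\dots$ in turn, each time to the remaining input $\rho_2$, until $\cG_j$ is the whole space. The part removed at step $j$ satisfies (F1) with $h=j\delta n/3$. Up to $o(1)$, it is orthogonal to $\cG_{j-1}$ and bounded above by $\omega_i^\theta$. The eigenvalues of $\omega_{i,S}$ outside $\cG_{j-1}$ are at most $e^{-(j-1)\delta n/3}$, which gives (F2).
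\end{proof}

\begin{lemma}\label{lem:dich}
Let an ensemble be flat at level $\theta$, and let $R,\nu>0$. Then either it has a sub-ensemble that is $(R,\nu)$-hard at this level, or there is a function $Z$ of $I$, taking $\exp(O(e^{nR}))$ values, such that $I(I\wedge B_S|Z)\le O(\delta)n$.
\end{lemma}
\begin{proof}
Let $h$ be the flat value. We repeatedly remove a part of the ensemble. Suppose that the remainder has weight at least $\delta$ and is not hard. Take a codebook that witnesses this, and for each $i$ take its best codeword $\sigma$. Let $\cG_S$ be the eigenspace of $\sigma_S$ for eigenvalues at least $e^{-h-2\delta n}$. By (F1), the rest of $\sigma_S$ has average fidelity $o(1)$ with the remainder. Thus the remainder has average weight at least $\nu^2-o(1)$ in $\cG_S$. Apply Lemma \ref{lem:split} and remove $\rho_1$. The weight of the remainder falls by at least $\delta\nu^2$.

After a bounded number of rounds, the remainder is hard or has weight less than $\delta$. In the latter case, let $Z$ list the chosen codewords. The enlarged subspaces $\cG^{+n^{4/5}}$ from all rounds span, in each block $S$, a space determined by $Z$. It has dimension at most $e^{h+3\delta n}$ and contains average weight at least $1-\delta-o(1)$. Hence $H(B_S|Z)\le h+O(\delta)n$.
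\end{proof}

\subsection{Three covering lemmas}

The first lemma is the core of the proof. It compresses purifications of the outputs when each single site says little about the index, given the other sites. Let $Y=Y_1\cdots Y_t$ be the output of $\cN_\theta^{\otimes t}$, including the flags, and let $F$ be a copy of $Y$. For a state $\pi$ on $YF$, put
\begin{align*}
\Phi(\pi):=H(F)_\pi+\sum_uH(Y_u|F)_\pi .
\end{align*}
The function $\Phi$ is concave, and $H(\pi)\le\Phi(\pi)$.

\begin{lemma}\label{lem:compress}
Let $0<\theta<\kappa$, let $Z$ be a function of $I$, and let
\begin{align*}
\varphi:=\frac1t\sum_uI(I\wedge B_u|B_{S\setminus u},Z).
\end{align*}
There are purifications $X_i$ of $\omega_i^\theta$ on $YF$, block diagonal in $S$, such that the mixtures $\pi_z=\EE[\,|X_I\rangle\langle X_I|\mid Z=z]$ satisfy $\EE H(F)_{\pi_Z}=H(Y|Z)$ and
\begin{align}\label{eq:compress}
\EE\Phi(\pi_Z)\le H(B_S|Z)-\theta\sum_uH(B_u|B_{S\setminus u},Z)+t\kappa f(\varphi).
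\end{align}
\end{lemma}
\begin{proof}
Condition on $Z=z$. Write $\omega_i$ for $\omega_i^\theta$ and $\sigma$ for the average of these states. A subscript $-u$ denotes the marginal without $Y_u$. We identify operators on $Y$ with vectors in $YF$, and take all powers on supports. For $\operatorname{Re}v=1/2$, define unit vectors
\begin{align*}
X_i=\omega_i^v\sigma^{1/2-v},\qquad X_{i,u}=\omega_{i,-u}^v\sigma_{-u}^{-v}\sigma^{1/2}.
\end{align*}
We have $X_iX_i^\dagger=\omega_i$ and $\EE X_I^\dagger X_I=\sigma$, so $H(F)_{\pi_z}=H(\sigma)$.

The inner product of $X_i$ and $X_{i,u}$ is
\begin{align*}
g(v)=\tr\omega_i^{1-v}\omega_{i,-u}^v\sigma_{-u}^{-v}\sigma^v .
\end{align*}
This function is analytic and bounded on the strip $0\le\operatorname{Re}v\le1/2$, and $|g|\le1$ on both boundary lines. Moreover, $g(0)=1$ and $-g'(0)=D(\omega_i\|\sigma)-D(\omega_{i,-u}\|\sigma_{-u})$. The harmonic measure of the line $\operatorname{Re}v=1/2$, seen from a real point $x$, has mass $2x$. After normalization, it converges as $x\downarrow0$ to a fixed probability measure. The Poisson formula for the non-negative harmonic function $1-\operatorname{Re}g$ therefore gives, for $v$ drawn from that measure,
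\begin{align*}
\EE_v\|X_i-X_{i,u}\|^2=2\,\EE_v[1-\operatorname{Re}g(v)]\le-g'(0).
\end{align*}
The average of $-g'(0)$ over $I$, $Z$ and $u$ is $\theta\varphi$. We fix one $v$ for which the average of $\|X_I-X_{I,u}\|^2$ is at most $\theta\varphi$.

Introduce an index register, and let
\begin{align*}
\Xi=\sum_i\sqrt{P_{I|Z}(i|z)}\,|i\rangle X_i,\qquad\Xi_u=\sum_i\sqrt{P_{I|Z}(i|z)}\,|i\rangle X_{i,u}.
\end{align*}
Then $\Xi$ purifies $\pi_z$. The operators $\sqrt{P_{I|Z}(i|z)}\,\omega_{i,-u}^v\sigma_{-u}^{-v}$ form an isometry on the support of $\sigma_{-u}$. Thus $\Xi_u$ is obtained from $\sigma^{1/2}$ by an isometry acting on $Y_{-u}$ alone.

The two vectors agree on the blocks where $u$ is erased. Hence we may write
\begin{align*}
\Xi=\sqrt{1-\theta}\,a+\sqrt\theta\,b,\qquad\Xi_u=\sqrt{1-\theta}\,a+\sqrt\theta\,b',
\end{align*}
with unit vectors $a,b,b'$. Put $x_u^2=1-|\langle b|b'\rangle|^2$. Its average over $Z$ and $u$ is at most $\varphi$.

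Let $\chi_u$ be the Holevo information of the marginals of $a$ and $b$ on the index register and $Y_{-u}$, with weights $1-\theta$ and $\theta$. The marginal of $\Xi$ on $F$ is block diagonal in the flag of $u$. The entropy of $Y_uF$ equals that of its complement. These two facts give
\begin{align*}
H(Y_u|F)_\Xi=\chi_u-\hb(\theta)+\theta H(Y_u|F)_b .
\end{align*}
In $\sigma$, the flag of $u$ is independent of $Y_{-u}$. So $a$ and $b'$ have the same marginal on the index register and $Y_{-u}$. By data processing, $\chi_u$ is at most the entropy of $(1-\theta)|b'\rangle\langle b'|+\theta|b\rangle\langle b|$, which is at most $\hb(\theta x_u^2)$. Also, $H(Y_u|F)_{b'}=-H(B_u|Y_{-u})_\sigma$. Using \eqref{eq:afw} to pass from $b'$ to $b$, we obtain
\begin{align*}
H(Y_u|F)_\Xi\le-\hb(\theta)-\theta H(B_u|Y_{-u})_\sigma+\theta\big[x_u^2\log(1/\theta)+(5+2\log|B|)\sqrt{x_u}\big].
\end{align*}
Sum over $u$, add $H(\sigma)=t\hb(\theta)+H(B_S|Z=z)$, and average over $Z$. Jensen's inequality and $\theta\log(1/\theta)\le\kappa\log(e/\kappa)$ give \eqref{eq:compress}.
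\end{proof}

\begin{corollary}\label{cor:compress}
For every $\zeta>0$, there is $\nu_0\in(0,1/2]$, depending only on $\zeta$ and $|B|$, with the following property. If $nR\ge\EE\Phi(\pi_Z)+2\zeta n$ and $Z$ takes $\exp(o(e^{nR}))$ values, then the ensemble is not $(R,\nu_0)$-hard at level $\theta$.
\end{corollary}
\begin{proof}
Let $\Pi_z$ project onto the eigenvectors of $\pi_z$ with eigenvalue at least $\exp(-\EE H(\pi_Z)-\zeta n)$. Its rank is at most $e^{n(R-\zeta)}$. By Markov's inequality,
\begin{align*}
\EE\|\Pi_ZX_I\|^2\ge p:=\frac{\zeta}{\zeta+2\log(|B|+1)}.
\end{align*}
Take a $1/2$-net of the unit sphere in the range of each $\Pi_z$. The union of these nets has at most $\exp(e^{nR})$ points, and the best point has average overlap at least $p/2$ with $X_I$. Normalize each block of a net point, and let $\sigma_S$ be its output marginal. By the Cauchy--Schwarz inequality, the squared overlap is at most $\EE_SF(\omega_{I,S},\sigma_S)$. So $\nu_0=p^2/5$ suffices.
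\end{proof}

The second lemma is a form of soft covering. It bounds how much hardness is lost by conditioning.

\begin{lemma}\label{lem:soft}
Let $\rho_I$ be $(R,\nu)$-hard and flat with value $h$ at level $\theta$. Let $\rho_i=\sum_xp(x|i)\rho_{ix}$. Suppose that a sub-ensemble of $\rho_{IX}$ has weight $w$ and is flat at level $\theta$ with value $h'$. If $R':=R-(h-h')/n-4\delta$ is positive, then this sub-ensemble is $(R',\nu/w)$-hard at level $\theta$.
\end{lemma}
\begin{proof}
Properties (F1) and (F2) imply $h'\le h+2\delta n$. Let $p_{ix}$ be the weights that define the sub-ensemble. Suppose that a codebook with $\log|\cC|\le e^{nR'}$ attains average fidelity $\nu'$, by assigning $\sigma_{ix}$ to $(i,x)$. Delete from every codeword its eigenvalues above $e^{-h'+\delta n}$. By (F2), the average fidelity changes by $o(1)$. By joint concavity, $\bar\sigma_i=\sum_xp(x|i)p_{ix}\sigma_{ix}$ has average fidelity at least $w\nu'-o(1)$ with $\omega_{I,S}$.

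Let $\hat\sigma_i$ be the mean of $M=\lceil e^{h-h'+3\delta n}\rceil$ independent samples, each equal to $\sigma_{ix}$ with probability $p(x|i)p_{ix}$ and to zero otherwise. For the projectors $G=G_{i,S}$ in (F1),
\begin{align*}
\EE\|G(\hat\sigma_{i,S}-\bar\sigma_{i,S})G\|_1\le\big(\tr G\cdot e^{-h'+\delta n}/M\big)^{1/2}\le e^{-\delta n/2}.
\end{align*}
On average, $F(\omega_{I,S},\sigma)$ and $F(G\omega_{I,S}G,G\sigma G)$ differ by $o(1)$, uniformly in the subnormalized state $\sigma$. So suitable realizations of $\hat\sigma_I$ attain fidelity $w\nu'-o(1)$. There are at most $(|\cC|+1)^M\le\exp(e^{nR})$ possible realizations, and completing them to normalized states only increases the fidelity. Hence $w\nu'\le\nu$.
\end{proof}

The third lemma ends the induction. It is the Gaussian width argument of \cite{Sin1}.

\begin{lemma}\label{lem:width}
An ensemble that is flat with value $h$ at level $\theta$ is not $(R,1/2)$-hard at this level if $nR\ge h+\theta t\log|B|+4\delta n$.
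\end{lemma}
\begin{proof}
Discard the sets with $|S|>\theta t+n^{2/3}$, which have probability $o(1)$. Give the families $(\omega_S)_S$ the Euclidean norm $(\EE_S\tr\omega_S^2)^{1/2}$. The Gaussian width of the set of all outputs is the expected largest eigenvalue of $\sum_ag_aK_a$. Here the $g_a$ are standard Gaussians, and the $K_a$ are the adjoint images of an orthonormal Hermitian basis. The Kadison--Schwarz inequality gives $\sum_aK_a^2\le|B|^{\theta t+o(n)}\one$.

The squared width is therefore at most $2t\log|A|\cdot|B|^{\theta t+o(n)}$, by the bound for matrix Gaussian series \cite{Ver}. Sudakov's inequality \cite{Ver} states that the logarithm of the covering number at radius $r$ is at most a constant times the squared width divided by $r^2$. For $r^2=e^{-h-2\delta n}$, this gives a net of at most $\exp(e^{nR})$ outputs. The nearest net point $\sigma$ satisfies $\EE\|G(\omega_{I,S}-\sigma_S)G\|_1\le e^{-\delta n/2}$, with $G$ from (F1). The average fidelity thus tends to one.
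\end{proof}

\subsection{The converse bound}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). Let $\alpha,\beta,\Lambda\in(0,1)$, and put $\xi=32\eta/\Lambda$ and $s_*=\alpha-c\beta+\xi$. If
\begin{align}\label{eq:range}
c\beta<\alpha,\qquad\alpha+\xi<\kappa,\qquad s_*<\kappa(1-\beta),
\end{align}
then
\begin{align}\label{eq:main}
\CIDs(\cN_\alpha)\le(\alpha+\xi)\Delta+\max\big\{\kappa f(\Lambda),\ s_*(H_-+\log|B|)\big\}.
\end{align}
\end{theorem}

Here $\beta$ is the fraction of sites that will be measured, and $s_*$ bounds the fraction that is still delivered at the end. We first exclude hard ensembles, and then deduce the theorem.

\begin{proposition}\label{prop:hard}
If $R$ exceeds the right side of \eqref{eq:main}, there is $\nu>0$ such that no ensemble on $n$ sites is $(R,\nu)$-hard at level $\alpha$.
\end{proposition}
\begin{proof}
Choose $\zeta>0$ with $R>(\alpha+\xi)\Delta+\kappa f(\Lambda)+3\zeta$, and take $\nu_0$ from Corollary \ref{cor:compress}. Next choose a small $W>0$. Then choose $\gamma\le\min\{W,\Lambda/(8\log|B|)\}$ such that $(1-\gamma)^J=1-\beta$ for an integer $J$. Finally choose $\delta$ small in terms of all these constants.

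\emph{The induction.} At stage $j$, we have an ensemble on $t=\tau_jn+o(n)$ sites, where $\tau_j=(1-\gamma)^j$. We refer to the level $s/\tau_j$ as the \emph{load} $s$; about $sn$ sites are then delivered. Define
\begin{align*}
e(s):=\lim_{n\to\infty}\frac1n\big[H(B_S|I)-H_-\EE|S|\big],\qquad m(s):=e(s+W)-e(s),
\end{align*}
where $S$ has load $s$. By \eqref{eq:deriv}, $e$ is concave, with slope in $[0,\Delta]$, on $[0,\kappa\tau_j]$.

The ensemble at stage $j$ will be flat at all loads in $(0,\kappa\tau_j]$ that differ from $\alpha-c(1-\tau_j)$ or $\alpha-c(1-\tau_{j+1})$ by a multiple of $W$. We maintain an integer $k\ge0$ and the load $s=\alpha-c(1-\tau_j)+4kW$. The ensemble will be $(R_j,\nu_0)$-hard at load $s$, with
\begin{align}
R_j&\ge e(s)+R-(\alpha+4kW)\Delta-(j+1)O(\delta),\label{eq:inv1}\\
m(s-3W)&\le W\Delta+\eta(1-\tau_j)-k\Lambda W/8+jO(\delta).\label{eq:inv2}
\end{align}
Since $m\ge0$, \eqref{eq:inv2} gives
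\begin{align}\label{eq:shift}
4kW\le\xi+32\big(W\Delta+JO(\delta)\big)/\Lambda .
\end{align}
By \eqref{eq:range}, all loads used below therefore stay in the permitted range when $W$ and $\delta$ are small.

Suppose that an $(R,\nu_0/K)$-hard ensemble exists, with $K$ from Lemma \ref{lem:flat}. Its heaviest flat part satisfies the requirements for $j=k=0$. We now pass from stage $j$ to stage $j+1$.

\emph{Step 1: raising the load.} As long as $m(s-3W)-m(s+W)>\Lambda W/8$, increase $k$ by one. This preserves hardness, \eqref{eq:inv1} and \eqref{eq:inv2}, and it stops by \eqref{eq:shift}. Afterwards, the slope of $e$ varies by at most $\Lambda/8$ between $s-2W$ and $s+W$.

\emph{Step 2: choosing a block.} Put $s'=s-c\gamma\tau_j$ and
\begin{align*}
\theta^-=\frac{s'-W}{\tau_{j+1}},\qquad\theta'=\frac{s'}{\tau_{j+1}},\qquad\theta^+=\frac{s+W}{\tau_j}.
\end{align*}
Since $\gamma\le W$, we have $\theta'\le\theta^+$ and $s'-W\ge s-2W$. Let $T$ contain each site independently with probability $\gamma$. Let $S^-\subseteq T^c$ have level $\theta^-$, and let $S^+$ have level $\theta^+$ on all sites. The quantity
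\begin{align*}
\Theta(T):=\sum_{u\notin T}\big[H(B_u|B_{S^-\setminus u},I)-H(B_u|B_{S^+\setminus u},I)\big]
\end{align*}
is non-negative. After averaging over $T$, the set $S^-$ has load $s'-W$. Thus \eqref{eq:deriv} and Step 1 give $\EE\Theta(T)\le t\Lambda/8+o(n)$.

We also consider three laws of $S$ that depend on $T$:
\begin{itemize}
\item level $0$ on $T$ and level $\theta'$ on $T^c$;
\item level $c$ on $T$ and level $(s'-2W)/\tau_{j+1}$ on $T^c$;
\item level $c$ on $T$ and level $(s'-3W)/\tau_{j+1}$ on $T^c$.
\end{itemize}
After averaging over $T$, these are the loads $s'$, $s-2W$ and $s-3W$. By Markov's inequality, we can fix $T$ such that $|T|=\gamma t+o(n)$, $\Theta(T)\le t\Lambda/3$, and the ensemble is flat for all three laws, with the values it has at those loads.

\emph{Step 3: the block is not needed.} Apply Lemma \ref{lem:dich} to the first law, with rate $R_j-\delta$ and $\nu_1=\delta\nu_0/K$. Here $K$ is the number of parts in Lemma \ref{lem:flat} for stage $j+1$. We show that the second alternative is impossible.

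Suppose that it holds, with a function $Z$. For $S\subseteq T^c$ at level $y$, put $g(y)=I(I\wedge B_S|Z)$. Then $g\ge0$ and $g(\theta')\le O(\delta)n$, so some $y\in[\theta^-,\theta']$ has $g'(y)\le O(\delta)n/W$. By \eqref{eq:deriv} and strong subadditivity,
\begin{align*}
\sum_uI(I\wedge B_u|B_{S^+\setminus u},Z)\le g'(y)+\Theta(T)+2|T|\log|B|\le t\Lambda .
\end{align*}
On average, $S^+$ adds at most $2Wn+o(n)$ sites to the first law. Hence
\begin{align*}
I(I\wedge B_{S^+}|Z)\le\big(4W\log|B|+O(\delta)\big)n .
\end{align*}
Lemma \ref{lem:compress} at level $\theta^+$, together with (A2), gives
\begin{align*}
\frac1n\EE\Phi(\pi_Z)\le e(s)+W\Delta+4W\log|B|+\kappa f(\Lambda)+O(\delta)\le R_j-2\zeta ,
\end{align*}
where the last inequality follows from \eqref{eq:inv1} and \eqref{eq:shift}. By Corollary \ref{cor:compress}, this contradicts hardness.

We therefore pass to a sub-ensemble whose marginal on $T^c$ is $(R_j-\delta,\nu_1)$-hard at level $\theta'$. It is still flat for the three laws, with unchanged values.

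\emph{Step 4: conditioning.} Measure every site of $T$ with $\cM$. Let $X$ be the outcome, and consider the ensemble $\rho_{IX}$ of conditional states on $T^c$. Let $S_1\subseteq S_2\subseteq T^c$ have the stage $j+1$ loads $s'-3W$ and $s'-2W$. Let $S_0\subseteq T$ have level $c$. Applying (A1) to one site of $T$ at a time, we get
\begin{align*}
H(B_{S_2\setminus S_1}|B_{S_1},X,I)&\le H(B_{S_2\setminus S_1}|B_{S_1\cup S_0},I)+\eta|T|\\
&\le n\big[m(s-3W)+WH_-+\eta\gamma\tau_j+O(\delta)\big].
\end{align*}
The second line uses flatness for the second and third laws.

Split $\rho_{IX}$ by Lemma \ref{lem:flat}. Up to $o(n)$, its entropies are the weighted averages of those of the parts. Every part has a non-negative function $m$, and the parts of weight below $\delta/K$ have total weight at most $\delta$. So some part of weight at least $\delta/K$ has functions $\tilde e,\tilde m$ with
\begin{align*}
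\tilde m(s'-3W)\le m(s-3W)+\eta\gamma\tau_j+O(\delta).
\end{align*}
This is \eqref{eq:inv2} for stage $j+1$. By Lemma \ref{lem:soft}, this part is $(R_{j+1},\nu_0)$-hard at load $s'$, with
\begin{align*}
R_{j+1}\ge R_j-e(s')+\tilde e(s')-O(\delta).
\end{align*}
Since $e(s')\le e(s)$, \eqref{eq:inv1} holds as well.

\emph{The last stage.} At stage $J$, Lemma \ref{lem:width} gives $R_J\le e(s)+s(H_-+\log|B|)+O(\delta)$. By \eqref{eq:shift}, $s$ exceeds $s_*$ by an arbitrarily small amount at most. This contradicts \eqref{eq:inv1} and the choice of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R_1<R_2<R$ exceed the right side of \eqref{eq:main}. Suppose that ID codes of size at least $\exp(e^{nR})$ exist for infinitely many $n$, with fixed $\ep_1,\ep_2$. Let $I$ be the uniform message.

The conditions are open in $\alpha$. So Proposition \ref{prop:hard} applies with rate $R_1$ at some level $\alpha'\in(\alpha,\kappa)$, and $\alpha'\Delta\le R_1$. Divide $[\alpha,\alpha']$ into $\ell$ intervals of length $b$. We take $\ell$ large and then $\delta$ small. Split the ensemble into parts that are flat at all endpoints, and consider a part of positive weight.

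By Proposition \ref{prop:hard} and Lemma \ref{lem:dich}, there is a $Z$ with $\exp(O(e^{nR_1}))$ values such that $I(I\wedge B_S|Z)\le O(\delta)n$ at all levels up to $\alpha'$. Write $h(y)=H(B_S|I)$ at level $y$. One of the intervals, say $[\theta-b,\theta]$, satisfies $h'(\theta-b)-h'(\theta)\le n\Delta/\ell$. As in Step 3 above, the quantity $\varphi$ of Lemma \ref{lem:compress} at level $\theta$ is at most $\Delta/\ell+O(\delta)/b$. Put $\Gamma=h(\theta)-\theta h'(\theta)$, which is at most $nR_1$ by (A2). Then \eqref{eq:compress} gives
\begin{align}\label{eq:upper}
\EE\Phi(\pi_Z)\le\Gamma+n\big[\kappa f(\varphi)+O(\delta)\big].
\end{align}

Write $\pi_z=p_z\pi_z'+(1-p_z)\pi_z''$, where $p_z\pi_z'$ is the part with eigenvalues at least $e^{-nR_2}$. We show that $\bar p:=\EE p_Z$ is close to one. Since $\Phi\ge H$,
\begin{align}\label{eq:bad}
\EE(1-p_Z)\Phi(\pi_Z'')\ge(1-\bar p)nR_2-1 .
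\end{align}
For the other part, let $T$ contain each site with probability $x=b/\theta$. Subadditivity of conditional entropy gives
\begin{align}\label{eq:sub}
\Phi\ge x^{-1}\EE_TH(Y_TF)-(x^{-1}-1)H(F).
\end{align}
The marginal of $X_i$ on $Y_TF$ has the same spectrum as the marginal of $\omega_i^\theta$ on $Y_{T^c}$. The set $S\setminus T$ has level $\theta-b$. By (F2) and typicality of the flags, these marginals put average weight $o(1)$ on any subspace of dimension $\exp(h(\theta-b)+(1-x)n\hb(\theta)-3\delta n)$. The same is true of $p_Z\pi_Z'\le\pi_Z$, so
\begin{align*}
\EE\,p_ZH(Y_TF)_{\pi_Z'}\ge\bar p\,\big[h(\theta-b)+(1-x)n\hb(\theta)\big]-O(\delta)n .
\end{align*}
The same argument with $T=\emptyset$ gives
\begin{align*}
\EE(1-p_Z)H(F)_{\pi_Z''}\ge(1-\bar p)\big[h(\theta)+n\hb(\theta)\big]-O(\delta)n .
\end{align*}
We also have $\EE H(F)_{\pi_Z}\le h(\theta)+n\hb(\theta)+O(\delta)n$. By concavity, it follows that
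\begin{align*}
\EE\,p_ZH(F)_{\pi_Z'}\le\bar p\,\big[h(\theta)+n\hb(\theta)\big]+O(\delta)n .
\end{align*}
Substitute these bounds in \eqref{eq:sub}, and use $h(\theta)-h(\theta-b)\le bh'(\theta-b)$. We obtain
\begin{align}\label{eq:good}
\EE\,p_Z\Phi(\pi_Z')\ge\bar p\,\Gamma-n\big[\Delta/\ell+O(\delta)/b\big].
\end{align}
Concavity of $\Phi$, with \eqref{eq:upper}, \eqref{eq:bad} and \eqref{eq:good}, now yields
\begin{align*}
(1-\bar p)(R_2-R_1)\le\kappa f(\varphi)+\Delta/\ell+O(\delta)/b .
\end{align*}
Thus $1-\bar p$ is less than any prescribed $\varrho>0$, with one choice of $\ell$ and $\delta$ for all parts.

It follows that $X_I$ is on average within $\sqrt\varrho$ of a subspace of dimension at most $e^{nR_2}$ determined by $Z$. Take nets in these subspaces, trace out $F$, and erase down to level $\alpha$. Combine the boundedly many parts, with quantized weights. This gives $\exp(O(e^{nR_2}))$ states that approximate the outputs of the code with average trace norm error $O(\sqrt\varrho)$. At least half of the outputs are within twice this error of one of these states, so two of them are that close to the same state. For small $\varrho$, this contradicts \eqref{eq:sep}.
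\end{proof}

\section{Capacity of Dominated Channels}

In this section, we derive the exact capacity for dominated channels. Theorem \ref{thm:main} involves the range of output entropies. The next lemma replaces this range by the Holevo information, through an extension of the channel in the spirit of Shor \cite{Shor}.

\begin{lemma}\label{lem:equal}
For every $\cN$ and $0<p<1$, there is an entanglement-breaking channel $\cG$ such that the flagged mixture $\cN'=(1-p)\cN\oplus p\,\cG$ satisfies
\begin{align*}
H_{\max}(\cN')-H_{\min}(\cN')\le\chi(\cN)+p\log(2|A|).
\end{align*}
\end{lemma}
\begin{proof}
There is a state $\sigma$ with $D(\cN(\rho)\|\sigma)\le\chi(\cN)$ for all $\rho$ \cite{SW}. Restrict $B$ to its support, write $-\cN^\dagger(\log\sigma)=\sum_a\mu_a|a\rangle\langle a|$, and let $\mu=\max_a\mu_a$. Let $\cG$ measure $a$, and output $a$ together with a maximally mixed state of dimension $\lceil\exp((\mu-(1-p)\mu_a)/p)\rceil$. Then
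\begin{align*}
H(\cN'(\rho))=\hb(p)+\mu-(1-p)D(\cN(\rho)\|\sigma)+p\,r(\rho),
\end{align*}
where $0\le r(\rho)\le\log(2|A|)$.
\end{proof}

Note that $\cN_{(1-p)\alpha}$ is a post-processing of $\cN'_\alpha$, and that $\cN'$ is dominated if $\cN$ is.

\begin{theorem}\label{thm:dominated}
Let $\cN$ be dominated, let $\sigma$ be a state, and let $0<\alpha<1$. Then the channel $\mathcal L(\rho)=\alpha\cN(\rho)+(1-\alpha)\sigma$ satisfies
\begin{align*}
\CID(\mathcal L)=\CIDs(\mathcal L)=C(\mathcal L)=\chi(\mathcal L).
\end{align*}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dom}, the channel $\cN'$ of Lemma \ref{lem:equal} satisfies (A1)--(A3) with $c=\kappa=1$, $\eta=0$, $H_-=H_{\min}(\cN')$ and $H_+=H_{\max}(\cN')$. Apply Theorem \ref{thm:main} at any level $\theta<1$, and let $\beta\uparrow\theta$ and $\Lambda\downarrow0$. This gives $\CIDs(\cN'_\theta)\le\theta\Delta$. Letting $p\downarrow0$, we obtain $\CIDs(\cN_\theta)\le\theta\chi(\cN)$ for every dominated $\cN$ and every $\theta<1$.

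For $\alpha<\theta<1$, the channel $\mathcal K(\rho)=(\alpha/\theta)\cN(\rho)+(1-\alpha/\theta)\sigma$ is dominated, and $\mathcal L$ is a post-processing of $\mathcal K_\theta$. Hence $\CIDs(\mathcal L)\le\theta\chi(\mathcal K)$, which tends to $\chi(\mathcal L)$ as $\theta\uparrow1$. The claim follows from \eqref{eq:chain}.
\end{proof}

\begin{corollary}
Let $\lambda_d$ be the positive root of $2d(d+1)\lambda^2=(d+2)(1-\lambda)$. For $0<\lambda<\lambda_d$ and all $\ep_1,\ep_2>0$ with $\ep_1+\ep_2<1$,
\begin{align*}
\lim_{n\to\infty}\frac1n\log\log N^\star\big(\ep_1,\ep_2|(\cD^\lambda)^{\otimes n}\big)=\log d-H_{\min}(\cD^\lambda).
\end{align*}
More generally, $\CID=\CIDs=\chi$ for every non-constant channel that is preceded or followed by $\cD^\lambda$.
\end{corollary}
\begin{proof}
The channel $\cD^\lambda$ is a proper mixture of $\cD^{\lambda_d}$ and a constant channel. Apply Lemma \ref{lem:dep} with $\theta=1$, and Theorem \ref{thm:dominated}.
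\end{proof}

We have $\lambda_2=(\sqrt{13}-1)/6\approx0.434$, and $\lambda_d\sim1/\sqrt{2d}$ for large $d$. In every dimension, $\lambda_d>1/(d+1)$. For $\lambda>1/(d+1)$, the channel $\cD^\lambda$ transmits distillable entanglement \cite{HH}.

\section{Channels with Erasures}

In this section, we drop the assumption that the channel is dominated. When $\kappa\le1/2$, the environment of $\cN_\kappa$ receives the input with probability at least $\kappa$. It can therefore simulate the receiver, so (A3) holds. Condition (A1) is supplied by Corollary \ref{cor:approx}.

\begin{theorem}\label{thm:dilute}
For every channel $\cN$,
\begin{align*}
\lim_{\alpha\downarrow0}\frac{\CID(\cN_\alpha)}\alpha=\lim_{\alpha\downarrow0}\frac{\CIDs(\cN_\alpha)}\alpha=\chi(\cN).
\end{align*}
\end{theorem}
\begin{proof}
The lower bound follows from \eqref{eq:chain}. By Lemma \ref{lem:equal}, it suffices to prove $\CIDs(\cN_\alpha)\le\alpha(H_{\max}(\cN)-H_{\min}(\cN))+o(\alpha)$ for every $\cN$. Take $c=\kappa=2\alpha$, so that $\eta=O(\alpha^{3/2})$.

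To verify (A2), let $A_0$ be one input site, and let $Q$ be the output of $\cN_\kappa$ on the others. Each of those sites can be sent to one of $r=\lfloor1/\kappa\rfloor$ receivers, with probability $\kappa$ for each. So the state on $A_0Q$ has a symmetric extension to $r$ copies of $Q$. By \cite{BCY} (see also \cite{BH}), it is within $O(\sqrt{\log|A|/r})$ of a separable state in the one-way LOCC norm in which $Q$ is measured. Expanding in an operator basis of $A_0$ shows that the trace norm exceeds this norm by a factor depending only on $|A|$. Separable states satisfy $H(B_0|Q)\ge H_{\min}(\cN)$. By \eqref{eq:afw}, (A2) holds with $H_+=H_{\max}(\cN)$ and $H_-=H_{\min}(\cN)-o(1)$ as $\alpha\downarrow0$.

Take $\Lambda=1/\log^2(1/\alpha)$. Then $\xi=o(\alpha)$ and $\kappa f(\Lambda)=o(\alpha)$. Letting $\beta\uparrow1/2$ in Theorem \ref{thm:main} gives $s_*\to\xi$, and the claim follows.
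\end{proof}

Let $\mathcal E_\alpha=(\mathrm{id}_d)_\alpha$ be the erasure channel. It has $C(\mathcal E_\alpha)=\alpha\log d$ and $C_{\mathtt E}(\mathcal E_\alpha)=2\alpha\log d$. For $\alpha>1/2$, its identification capacity is $2\alpha\log d$ \cite{HW,Sin2}. Theorem \ref{thm:dilute} shows that it is $(1+o(1))\alpha\log d$ as $\alpha\downarrow0$. The next theorem shows that $1/2$ is the exact threshold for attaining $C_{\mathtt E}$.

\begin{theorem}\label{thm:erasure}
For every $d\ge2$ and $0<\alpha<1/2$, we have $\CIDs(\mathcal E_\alpha)<2\alpha\log d$.
\end{theorem}
\begin{proof}
Take $\kappa=1/2$. The output $Q$ in (A2) then has a symmetric extension $QQ'$, and weak monotonicity gives $2H(B|Q)=H(B|Q)+H(B|Q')\ge0$. So (A2) holds with $H_-=0$ and $H_+=\log d$.

Fix $0<\beta<1-2\alpha$, and fix $\Lambda$ with $f(\Lambda)\le\alpha\log d$. By Corollary \ref{cor:approx}, $\xi=O(c^{3/2})$. For small $c$, \eqref{eq:range} holds and the second term attains the maximum in \eqref{eq:main}. Hence
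\begin{align*}
\CIDs(\mathcal E_\alpha)\le(2\alpha-c\beta+2\xi)\log d ,
\end{align*}
which is less than $2\alpha\log d$ for small $c$.
\end{proof}

\section{Discussion}

We have derived a converse bound that does not count input states, and used it to determine the identification capacity of a class of quantum channels that need not break entanglement. For these channels, entangled inputs and incompatible tests give no advantage in rate. The simultaneous identification capacity of \cite{Lob}, which lies between $C$ and $\CID$, is therefore determined as well.

We have not determined the identification capacity of a general quantum channel, nor that of the erasure channel at a fixed $0<\alpha\le1/2$. The obstacle is in Step 4 of Proposition \ref{prop:hard}, where measuring a site must be as informative as delivering it. For the erasure channel, we have (A1) only with a defect $\eta>0$. This suffices for Theorems \ref{thm:dilute} and \ref{thm:erasure}, but not for an exact formula. It is natural to conjecture that $\CID(\mathcal E_\alpha)=\alpha\log d$ for all $\alpha<1/2$. Since Lemma \ref{lem:soft} applies to any decomposition of the input, one approach is to replace the sitewise measurement by a decomposition adapted to the state.

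\end{document}
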